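\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Quantized Markov-Krein Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Restriction from $\rmU(N)$ to $\rmU(N-1)$ turns a random signature $\lambda$ into a random signature $\mu$ that interlaces with it. Goel and Yao proved laws of large numbers for the counting measure of $\lambda$ and for the signed measure recording the difference between $\lambda$ and $\mu$, and showed that the limits obey a quantized Markov-Krein relation. We give a short proof of their theorem under its original hypotheses. The relation holds exactly in conditional expectation for every $N$, and the conditional variances have a closed form of order $1/N$. Both facts come from the antisymmetry of the Vandermonde determinant. We also prove the required law of large numbers for $\lambda$ directly.
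\end{abstract}

\maketitle

\section{Introduction}

Consider a unitarily invariant random Hermitian matrix with eigenvalues $x_1,\ldots,x_N$, and let $y_1,\ldots,y_{N-1}$ be the eigenvalues obtained after deleting its last row and column. By Cramer's rule, the last diagonal entry of the resolvent is
\begin{equation}\label{eq:cramer}
\frac{\prod_{i=1}^{N-1}(u-y_i)}{\prod_{i=1}^N(u-x_i)}=\sum_{i=1}^N\frac{\omega_i}{u-x_i},
\end{equation}
where, given $x$, the vector $\omega$ is uniform on the simplex. Write $M_k=\frac1N\sum_i x_i^k$. The coefficient of $u^{-k-1}$ in \eqref{eq:cramer} then has conditional mean $M_k$ and conditional variance $(M_{2k}-M_k^2)/(N+1)$. So for large $N$, the left side is close to the Cauchy transform of the spectral measure. This is an instance of the Markov-Krein correspondence, see \cite{Ke}. Limit theorems of this kind were proved by Bufetov \cite{Bu} for Wigner and Wishart matrices, and by Fujie and Hasebe \cite{FH} for unitarily invariant ones.

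Goel and Yao \cite{GY} found the counterpart for representations of the unitary group, where the deletion of a row and a column becomes restriction to $\rmU(N-1)$. Their main result is the following, with definitions postponed to Section \ref{sec:main}.

\begin{theorem}[Goel and Yao]\label{thm:intro}
Let $\lambda$ be a random signature of length $N$ whose laws form an LLN-appropriate sequence, and let $\mu$ be obtained from it by restriction. As $N\to\infty$, the moments of the counting measure $m[\lambda]$ and of the signed measure $d[\lambda,\mu]$ converge in probability to constants $m_k$ and $d_k$, and
\begin{equation}\label{eq:QMK}
\exp\left(\sum_{k\ge1}\frac{d_k}{k}z^k\right)=\frac1z\left(-1+\exp\left(\sum_{k\ge0}m_kz^{k+1}\right)\right).
\end{equation}
\end{theorem}

The proof in \cite{GY}, which is the only one we know of, uses the differential operators of Bufetov and Gorin \cite{BG1}. It expands the operators in $N$ and in $N-1$ variables into sums of singular terms, finds the asymptotics of their difference, and estimates their commutator. The relation \eqref{eq:QMK} is then extracted from two moment formulas by contour integration and functional inversion.

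Our proof needs none of these steps. Its main point is that the computation of the first paragraph survives quantization. Let $P$ and $Q$ be the monic polynomials whose roots are the rescaled particles of $\lambda$ and $\mu$. We show that
\begin{equation}\label{eq:key}
\E\left[\frac{Q(u)}{P(u)}\,\middle|\,\lambda\right]=-1+\frac{P(u+1/N)}{P(u)}.
\end{equation}
This is already \eqref{eq:QMK} at finite $N$. The same argument shows that the variance formula for \eqref{eq:cramer} keeps its form exactly. It remains to prove the law of large numbers for $\lambda$ alone, where only the leading order matters. We obtain it from the Harish-Chandra integral and a count of cycles of permutations.

The ingredients have close precedents. The law of large numbers for $\lambda$ is due to Bufetov and Gorin \cite{BG1,BG2}; see \cite{Hu,BZ,Zo,CX} for extensions and continuous versions. Our proof of it adapts the moment method for invariant ensembles, see \cite{CMSS,MN}. In particular, \eqref{eq:tensor} below is the relation between local and global moments in \cite{CMS}, used in the direction that requires no Weingarten function. The right side of \eqref{eq:key} is, up to a reflection, the Cauchy transform of the Perelomov-Popov measure, whose exponential relation to the counting measure appears in \cite{BG1} and \cite{Zo}. The identity \eqref{eq:key} can be regarded as a case of the coherence relation for shifted Schur functions \cite{OO}. We average $Q(u)$ and $Q(u)Q(v)$ by the classical method of Heine and Christoffel; see \cite{De} for a general form. For matrices, Fujie and Hasebe \cite{FH} mention the Vandermonde law of the submatrix spectrum as a possible alternative to their Weingarten calculus. What we add is the observation that these two averages give an exact variance, and that this variance reduces Theorem \ref{thm:intro} to the law of large numbers for $\lambda$.

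Section \ref{sec:main} contains the definitions, the precise statement (Theorem \ref{thm:main}), and the classical facts that we quote. Section \ref{sec:moments} proves two theorems about moments, and Section \ref{sec:proof} combines them to finish the proof. The rest is complementary: Section \ref{sec:diagram} treats non-polynomial test functions, and Appendix \ref{sec:example} gives an example.

\section{Main Result and Classical Facts}\label{sec:main}

\subsection{Limits of Random Signatures}
Let $\GT_N$ be the set of \emph{signatures} $\lambda=(\lambda_1\ge\cdots\ge\lambda_N)\in\Z^N$, and let $V^\lambda$ be the irreducible representation of $\rmU(N)$ indexed by $\lambda$. Write $\ell_i=\lambda_i+N-i$ and $\Delta(\xi)=\prod_{i<j}(\xi_i-\xi_j)$. The character of $V^\lambda$ is the Schur function $s_\lambda(\xi)=\det[\xi_i^{\ell_j}]/\Delta(\xi)$. A probability measure $\rho_N$ on $\GT_N$ has the \emph{Schur generating function}
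\[S_N(\xi_1,\ldots,\xi_N)=\sum_{\lambda\in\GT_N}\rho_N(\lambda)\frac{s_\lambda(\xi_1,\ldots,\xi_N)}{s_\lambda(1^N)}.\]
As in \cite{GY}, this series is assumed to converge uniformly near $1^N$.

\begin{definition}[{\cite{BG2}, \cite[Definition 2.2]{GY}}]\label{def:LLN}
The sequence $\{\rho_N\}$ is \textbf{LLN-appropriate} if each $\log S_N$ is holomorphic near $1^N$ and there are real numbers $c_k$ with these properties.
\begin{itemize}
\item For all $j$ and $k\ge1$, we have $N^{-1}\partial_j^k\log S_N(1^N)\to c_k$.
\item Each fixed partial derivative of $N^{-1}\log S_N$ at $1^N$ that involves two or more distinct variables tends to $0$.
\item The series $H(\xi)=\sum_{k\ge1}c_k(\xi-1)^k/k!$ converges near $1$.
\end{itemize}
\end{definition}

The first two conditions say that, for each fixed $n$,
\begin{equation}\label{eq:LLN}
\frac1N\log S_N(\xi_1,\ldots,\xi_n,1^{N-n})\longrightarrow\sum_{i=1}^nH(\xi_i)
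\end{equation}
in the sense that every Taylor coefficient at $1^n$ converges.

Sample $\lambda$ from $\rho_N$. Given $\lambda$, sample $\mu\in\GT_{N-1}$ with probability proportional to the dimension of the $\mu$-isotypic component of $V^\lambda|_{\rmU(N-1)}$. Set
\[x_i=\frac{\lambda_i+N-i}{N},\qquad y_i=\frac{\mu_i+N-1-i}{N},\]
\[m[\lambda]=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad d[\lambda,\mu]=\sum_{i=1}^N\delta_{x_i}-\sum_{i=1}^{N-1}\delta_{y_i}.\]
We denote the $k$th moments of these two random measures by $M_k$ and $D_k$, leaving the dependence on $N$ implicit. Here is the precise form of Theorem \ref{thm:intro}.

\begin{theorem}[{\cite[Theorem 2.3]{GY}}]\label{thm:main}
Let $\{\rho_N\}$ be LLN-appropriate. There are a deterministic probability measure $\mathbf m$ and a deterministic signed measure $\mathbf d$ on $\R$, with moments $m_k$ and $d_k$, such that $M_k\to m_k$ and $D_k\to d_k$ in probability for every $k$. The series in \eqref{eq:QMK} converge near $z=0$, and \eqref{eq:QMK} holds.
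\end{theorem}

This statement specifies $\mathbf d$ only through its moments. Section \ref{sec:diagram} identifies the natural object that has them. Goel and Yao also show, by an independent argument, that \eqref{eq:QMK} defines a bijection between certain measures and diagrams. We neither use nor reprove that result.

\subsection{Classical Facts}
The proof rests on three formulas.
\begin{itemize}
\item \emph{The branching rule} \cite{GW}: $V^\lambda|_{\rmU(N-1)}$ is the direct sum, without multiplicities, of the $V^\mu$ with $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$.
\item \emph{Weyl's dimension formula} \cite{GW}: $\dim V^\lambda=s_\lambda(1^N)=\Delta(\ell)/\prod_{j=1}^{N-1}j!$.
\item \emph{The Harish-Chandra integral} \cite{HC}: for the Haar probability measure $dU$,
\[\int_{\rmU(N)}e^{\Tr(U\diag(\ell)U^*\diag(t))}\,dU=\frac{\det[e^{t_i\ell_j}]}{\Delta(t)\Delta(\ell)}\prod_{j=1}^{N-1}j!.\]
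\end{itemize}
Two more facts are needed only to pass from limiting moments to measures and convergent series. Let $\#\sigma$ be the number of cycles of a permutation $\sigma$, and let $\gamma_k=(1\,2\,\cdots\,k)\in\Sym_k$.
\begin{itemize}
\item \emph{Biane's bijection} \cite[Proposition 23.23]{NS}: taking cycles maps the set
\[\mathrm{NC}_k=\{\sigma\in\Sym_k:\#\sigma+\#(\sigma^{-1}\gamma_k)=k+1\}\]
bijectively to the noncrossing partitions of $\{1,\ldots,k\}$. In particular, $|\mathrm{NC}_k|\le4^k$.
\item \emph{Boas's theorem} \cite{Bo}: every real sequence is the moment sequence of a finite signed measure on $\R$.
\end{itemize}

\section{Moments of the Two Measures}\label{sec:moments}

We prove two independent theorems. The first concerns $\lambda$ alone. Define numbers $\kappa_k$ by the expansion near $t=0$
\[K(t):=H(e^t)+\log\frac{e^t-1}{t}=\sum_{k\ge1}\frac{\kappa_k}{k}t^k.\]
For any sequence $(a_k)$ and permutation $\sigma$, let $a_\sigma$ be the product of $a_{|c|}$ over the cycles $c$ of $\sigma$.

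\begin{theorem}[Bufetov and Gorin]\label{thm:top}
If $\{\rho_N\}$ is LLN-appropriate, then for each $k\ge1$,
\[M_k\longrightarrow m_k:=\sum_{\sigma\in\mathrm{NC}_k}\kappa_\sigma\qquad\text{in }L^2.\]
These limits are the moments of a compactly supported probability measure $\mathbf m$.
\end{theorem}

The second is an exact statement about one signature. Define $T_k$ by
\begin{equation}\label{eq:T}
\sum_{k\ge0}T_kz^k=\exp\left(\sum_{k\ge1}\frac{D_k}{k}z^k\right)=\frac{\prod_{i=1}^{N-1}(1-zy_i)}{\prod_{i=1}^N(1-zx_i)}.
\end{equation}
These are the moments of Kerov's transition measure \cite{Ke}. Write $\E_\lambda$ and $\Var_\lambda$ for the mean and variance over $\mu$ with $\lambda$ fixed, and put $\overline T_k=\E_\lambda T_k$.

\begin{theorem}\label{thm:exact}
For all $N\ge2$ and $\lambda\in\GT_N$,
\begin{equation}\label{eq:mean}
\sum_{k\ge0}\overline T_kz^k=\frac1z\left(-1+\exp\left(\sum_{k\ge0}\widetilde M_kz^{k+1}\right)\right),\qquad \widetilde M_k:=\sum_{i=1}^N\int_{x_i-1/N}^{x_i}s^k\,ds,
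\end{equation}
and
\begin{equation}\label{eq:var}
\Var_\lambda T_k=\frac{\overline T_{2k}-\overline T_k^{\,2}}{N+1}.
\end{equation}
\end{theorem}

\subsection{Two Lemmas for Theorem \ref{thm:top}}
Let $A=U\diag(\ell)U^*$, where $U$ is Haar distributed on $\rmU(N)$ and independent of $\lambda$. With the notation $p_k(X)=\Tr X^k$, we have $M_k=N^{-k-1}p_k(A)$. We first restate the hypothesis in terms of $A$.

\begin{lemma}\label{lem:matrix}
Let $\{\rho_N\}$ be LLN-appropriate and fix $n$. For $N\ge n$ there are class functions $b_N$ on $\Sym_n$, with $b_N(\sigma)\to\kappa_\sigma$, such that for every Hermitian $X$ the variable $\Tr AX$ has finite moments and
\[\E(\Tr AX)^n=\sum_{\sigma\in\Sym_n}b_N(\sigma)N^{\#\sigma}p_\sigma(X).\]
\end{lemma}

\begin{proof}
The law of $A$ is invariant under unitary conjugation, so we may take $X=\diag(t)$. For small real $t$, the formulas of Harish-Chandra and Weyl give
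\begin{equation}\label{eq:Phi}
\Phi_N(t):=\E\,e^{\Tr AX}=S_N(e^{t_1},\ldots,e^{t_N})\prod_{i<j}\frac{e^{t_i}-e^{t_j}}{t_i-t_j}.
\end{equation}
As this is finite, $\Tr AX$ has finite moments, and $\E(\Tr AX)^n/n!$ is the degree $n$ part of the Taylor series of $\Phi_N$.

Set $t_j=0$ for $j>n$. In the product in \eqref{eq:Phi}, the pairs $i\le n<j$ give $N-n$ copies of $\prod_{i\le n}(e^{t_i}-1)/t_i$, the pairs $i<j\le n$ give a factor independent of $N$, and the other pairs give $1$. So by \eqref{eq:LLN}, coefficient by coefficient,
\begin{equation}\label{eq:logPhi}
\frac1N\log\Phi_N(t_1,\ldots,t_n,0^{N-n})\longrightarrow\sum_{i=1}^nK(t_i)=\sum_{k\ge1}\frac{\kappa_k}{k}p_k.
\end{equation}

From now on discard all terms of degree greater than $n$ in $t$. In the remaining degrees, the products $p_{k_1}\cdots p_{k_s}$ form a basis of the symmetric polynomials in $n$ or more variables. Hence \eqref{eq:logPhi} gives the limits of the coefficients of $N^{-1}\log\Phi_N(t_1,\ldots,t_N)$ in this basis. Put $q_k=Np_k$. The coefficient of $q_{k_1}\cdots q_{k_s}$ in $\log\Phi_N$ is $N^{1-s}$ times that of $p_{k_1}\cdots p_{k_s}$ in $N^{-1}\log\Phi_N$. Thus $\log\Phi_N\to\sum_k\kappa_kq_k/k$ as a polynomial in $q_1,\ldots,q_n$. Exponentiating, the degree $n$ part of $\Phi_N$ tends to that of $\exp(\sum_k\kappa_kq_k/k)$, which is $\frac1{n!}\sum_{\sigma\in\Sym_n}\kappa_\sigma q_\sigma$ by the exponential formula. Since $q_\sigma=N^{\#\sigma}p_\sigma$, this is the claim.
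\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:cycles}
For $\sigma,\pi\in\Sym_n$ we have $\#\sigma+\#(\sigma^{-1}\pi)\le n+\#\pi$. If equality holds, then $\sigma$ maps each cycle of $\pi$, as a set, to itself.
\end{lemma}

\begin{proof}
Write $\sigma$ and $\sigma^{-1}\pi$ as products of $n-\#\sigma$ and $n-\#(\sigma^{-1}\pi)$ transpositions, and view all of these as edges of a graph on $n$ vertices. The graph has at least $\#\sigma+\#(\sigma^{-1}\pi)-n$ components. Each is invariant under $\sigma$ and $\pi$, so there are at most $\#\pi$ of them. If equality holds, the components are the cycles of $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}
Let $\Sym_n$ act on $(\C^N)^{\otimes n}$ by permuting the factors, so that $\Tr(\sigma X^{\otimes n})=p_\sigma(X)$ and $\Tr\sigma=N^{\#\sigma}$. Then
\begin{equation}\label{eq:tensor}
\E A^{\otimes n}=\sum_{\sigma\in\Sym_n}b_N(\sigma)N^{\#\sigma}\sigma^{-1}.
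\end{equation}
Indeed, the difference $Z$ of the two sides commutes with $\Sym_n$, so the multilinear form $\Tr(Z(X_1\otimes\cdots\otimes X_n))$ on Hermitian matrices is symmetric. It vanishes on the diagonal by Lemma \ref{lem:matrix}, and hence everywhere by polarization. Hermitian matrices span all matrices, so $Z=0$.

Multiply \eqref{eq:tensor} by $\pi\in\Sym_n$, take the trace, and divide by $N^{n+\#\pi}$. This gives
\[\E M_\pi=\sum_{\sigma\in\Sym_n}b_N(\sigma)N^{\#\sigma+\#(\sigma^{-1}\pi)-n-\#\pi}.\]
By Lemma \ref{lem:cycles} no exponent is positive, so $\E M_\pi$ tends to the sum of $\kappa_\sigma$ over those $\sigma$ with exponent $0$. For $\pi=\gamma_k$ we get $\E M_k\to m_k$. For $\pi=\gamma_k\times\gamma_k\in\Sym_{2k}$, the lemma shows that the exponent is $0$ exactly when $\sigma=\sigma_1\times\sigma_2$ with $\sigma_1,\sigma_2\in\mathrm{NC}_k$. Hence $\E M_k^2\to m_k^2$, and $M_k\to m_k$ in $L^2$.

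Since $K$ is holomorphic near $0$, there is $C$ with $|\kappa_k|\le C^k$ for all $k$, so $|m_k|\le(4C)^k$. By the method of moments, the probability measures $\E\,m[\lambda]$ converge to a probability measure $\mathbf m$ on $[-4C,4C]$ with moments $m_k$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
Put $h=1/N$ and $B_i=h\Z\cap[x_{i+1},x_i)$. By the branching rule and the dimension formula, $y$ is distributed on $B_1\times\cdots\times B_{N-1}$ with weights proportional to $\Delta(y)$. Let
\[P(u)=\prod_{i=1}^N(u-x_i),\qquad Q(u)=\prod_{i=1}^{N-1}(u-y_i),\qquad\nabla F(u)=F(u+h)-F(u).\]

Let $W$ be the space of polynomials of degree at most $N$ that sum to zero over every $B_i$. Any polynomial of degree at most $N$ equals $\nabla F$ for a unique polynomial $F$ with $\deg F\le N+1$ and $F(x_N)=0$. Its sum over $B_i$ telescopes to $F(x_i)-F(x_{i+1})$, so it lies in $W$ exactly when $P$ divides $F$. Therefore $W$ has the basis
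\[f_0=\nabla P,\qquad f_1=\frac{N}{N+1}\nabla\big((u-h)P\big)=\frac{Nuf_0+P}{N+1}.\]
These polynomials are monic, of degrees $N-1$ and $N$.

Now observe that
\[Q(u)\Delta(y)=\Delta(u,y),\qquad(u-v)Q(u)Q(v)\Delta(y)=\Delta(u,v,y).\]
Both change sign when $u$ and $y_i$ are exchanged, so both sum to zero over $(u,y_i)\in B_i\times B_i$. It follows that $\E_\lambda Q$ lies in $W$, and that $(u-v)\E_\lambda[Q(u)Q(v)]$ lies in $W$ as a polynomial in $u$. The latter is antisymmetric in $u$ and $v$, so it belongs to the one-dimensional space $\bigwedge^2W$. Comparing leading coefficients,
\begin{equation}\label{eq:heine}
\E_\lambda Q(u)=f_0(u),\qquad(u-v)\,\E_\lambda[Q(u)Q(v)]=f_1(u)f_0(v)-f_0(u)f_1(v).
\end{equation}

By \eqref{eq:T}, the ratio $R=Q/P$ equals $\sum_{k\ge0}T_ku^{-k-1}$ for large $u$. The first identity in \eqref{eq:heine} gives
\[\overline R(u):=\E_\lambda R(u)=-1+\prod_{i=1}^N\frac{u-x_i+h}{u-x_i}=-1+\exp\left(\sum_{i=1}^N\int_{x_i-h}^{x_i}\frac{ds}{u-s}\right),\]
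which is \eqref{eq:mean} with $z=1/u$. The second, divided by $(u-v)P(u)P(v)$, gives
\[\E_\lambda[R(u)R(v)]=\frac{1}{N+1}\left(N\,\overline R(u)\overline R(v)+\frac{\overline R(v)-\overline R(u)}{u-v}\right).\]
The last fraction equals $\sum_{j,k\ge0}\overline T_{j+k}u^{-j-1}v^{-k-1}$. Taking the coefficient of $(uv)^{-k-1}$ yields $\E_\lambda T_k^2=(N\overline T_k^{\,2}+\overline T_{2k})/(N+1)$, which is \eqref{eq:var}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Theorem \ref{thm:top} provides $\mathbf m$ and the convergence $M_k\to m_k$. The right side of \eqref{eq:QMK} is therefore holomorphic near $0$. Write it as $\sum_{k\ge0}\tau_kz^k$, and note that $\tau_0=m_0=1$. Taking its logarithm, we may \emph{define} real numbers $d_k$, $k\ge1$, by \eqref{eq:QMK}, and the series on the left converges near $0$. We must show that $D_k\to d_k$ in probability.

By the binomial theorem,
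\[\widetilde M_k=\sum_{j=0}^k\binom kj\frac{(-1/N)^j}{j+1}M_{k-j}\longrightarrow m_k\]
in probability. By \eqref{eq:mean}, $\overline T_k$ is a fixed polynomial in $\widetilde M_0,\ldots,\widetilde M_k$, so $\overline T_k\to\tau_k$ in probability. Chebyshev's inequality given $\lambda$, together with \eqref{eq:var} and bounded convergence, shows that for every $\varepsilon>0$,
\[\mathbb P\big(|T_k-\overline T_k|>\varepsilon\big)\le\E\min\left\{1,\frac{\overline T_{2k}-\overline T_k^{\,2}}{(N+1)\varepsilon^2}\right\}\longrightarrow0.\]
Thus $T_k\to\tau_k$ in probability. By \eqref{eq:T}, $D_k$ is a fixed polynomial in $T_1,\ldots,T_k$, and $d_k$ is the same polynomial in $\tau_1,\ldots,\tau_k$. Hence $D_k\to d_k$ in probability. Finally, set $d_0=D_0=1$. Boas's theorem gives a signed measure $\mathbf d$ with moments $d_k$. \qed

\begin{rmk}
This section used Definition \ref{def:LLN} only through Theorem \ref{thm:top}. For arbitrary measures $\rho_N$, if every $M_k$ converges in probability to a constant, then so does every $D_k$, and \eqref{eq:QMK} holds as an identity of formal power series. No integrability assumption is needed.
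\end{rmk}

\section{The Limiting Diagram}\label{sec:diagram}

The introduction of \cite{GY} describes the theorem in terms of weak convergence, so we record what it implies for non-polynomial test functions. Since $\mathbf m$ has compact support, convergence of moments implies that $m[\lambda]\to\mathbf m$ weakly in probability. For $d[\lambda,\mu]$, some regularity of the test function is necessary, as Appendix \ref{sec:example} shows. As in the matrix case \cite{FH}, the natural limit is a distribution.

\begin{proposition}\label{prop:weak}
In the setting of Theorem \ref{thm:main}, there is a deterministic compactly supported function $g$, with $|g|\le1$ and $xg(x)\ge0$, such that
\[\int_\R f(x)\,d[\lambda,\mu](dx)\longrightarrow f(0)+\int_\R f'(x)g(x)\,dx\]
in probability whenever $f$ is a polynomial or a $C^1$ function with integrable derivative.
\end{proposition}

\begin{proof}
By interlacing, the distribution function of $d[\lambda,\mu]$ takes only the values $0$ and $1$. Let $g_N$ be $\mathbf 1_{[0,\infty)}$ minus this function. Then $g_N$ has compact support, $|g_N|\le1$, and $xg_N(x)\ge0$. The integral of $f$ against $d[\lambda,\mu]$ is $f(0)+\int f'g_N$.

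Realize all $N$ on one probability space. Every subsequence has a further subsequence along which, almost surely, $D_k\to d_k$ for all $k$. Fix such an outcome, and let $g$ be a weak-$*$ limit point of $g_N$ in $L^\infty(\R)$ along it. Then $|g|\le1$ and $xg(x)\ge0$. For each $j\ge1$, the integrals $\int|x|^{2j-1}|g_N|=D_{2j}/(2j)$ are bounded, which controls the tails. Hence $k\int x^{k-1}g=d_k$ for all $k\ge1$. In particular $\int|x|^{2j-1}|g|=d_{2j}/(2j)$ grows at most exponentially, so $g$ has compact support and is determined by the $d_k$. Thus $g$ depends on none of the choices, and $g_N\to g$ weak-$*$ along the subsequence. The proposition follows.
\end{proof}

In other words, the $d_k$ are the moments of the distribution $\delta_0-g'=\frac12w''$, where
\[w(x)=|x|+\int_x^\infty g(s)\,ds-\int_{-\infty}^xg(s)\,ds.\]
The function $w$ is $1$-Lipschitz and equals $|x-d_1|$ for large $|x|$, so it is a continual Young diagram. When $w'$ has bounded variation, one can take $\mathbf d=\frac12w''$ in Theorem \ref{thm:main}.

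\appendix
\section{Example of the Staircase Signature}\label{sec:example}

Let $\rho_N$ be concentrated at $\lambda=(N-1,\ldots,1,0)$. Then $S_N=\prod_{i<j}\frac{\xi_i+\xi_j}{2}$, so the sequence is LLN-appropriate with $H(\xi)=\log\frac{1+\xi}{2}$. The measure $\mathbf m$ is uniform on $[0,2]$, and \eqref{eq:QMK} gives $d_1=m_1+\frac12=\frac32$.

Here every $Nx_i$ is even, and $Ny_i$ is either $Nx_{i+1}$ or $Nx_{i+1}+1$. Let $J$ be the number of indices for which $Ny_i$ is odd. Since $D_1=x_1-J/N$, we have $J/N\to\frac12$ in probability. Therefore
\[\int_\R\frac{\cos(\pi Nx)}{N}\,d[\lambda,\mu](dx)=\frac{1+2J}{N}\longrightarrow1,\]
although the integrands tend to $0$ uniformly. So the maps $f\mapsto\int f(x)\,d[\lambda,\mu](dx)$, from $C_b(\R)$ to random variables with the topology of convergence in probability, are not equicontinuous. By the Banach-Steinhaus theorem, they fail to converge for some $f$. Thus Proposition \ref{prop:weak} cannot be extended to all bounded continuous functions.

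\end{document}
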